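\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Tr}{\mathrm{tr}\,}
\newcommand{\LJ}{\mathrm{LJ}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Tran}{\mathrm{Tran}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\cyc}[1]{\langle #1 \rangle}
\newcommand{\tS}{\tilde{\mathscr{S}}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
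\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\title{Arthur packets and the local intertwining relation\\ for the inner forms of $\SL(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove the endoscopic character identities and the local intertwining relation for all Arthur parameters of the inner forms of $\SL(N)$ over a $p$-adic field. The intertwining relation holds up to a constant which does not depend on the parameter, and can thus be absorbed into the transfer factors. We also extend the theorem of Chao and Li on $R$-groups and their cocycles from tempered parameters to Arthur parameters, and determine the full commuting algebra of the induced representations. For non-split groups, examples show that the dual $R$-group, the Knapp-Stein $R$-group and the commuting algebra can differ in size.
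\end{abstract}

\tableofcontents

\section{Introduction}
Consider a connected reductive group over a $p$-adic field $F$. The conjectures of \cite[\S\S 6--7]{Ar89} attach to each Arthur parameter $\psi$ a finite packet of irreducible unitary representations, paired with a finite group $\tS_\psi$ built from the centralizer of $\psi$. Two kinds of identities should hold. The \emph{character identities} express the endoscopic transfer of stable characters in terms of this pairing. The \emph{local intertwining relation} applies when $\psi$ comes from a Levi subgroup, and expresses the same transfer through the traces of normalized intertwining operators. The comparison between the Knapp-Stein $R$-group and the dual $R$-group is a coarse form of this relation, in which each operator is only remembered up to a scalar.

Now let $D$ be a central division algebra over $F$, and put $G = \GL_D(n)$ and $G^\sharp = \SL_D(n)$, an inner form of $\SL(N)$. After the works \cite{LL79,GK82}, Hiraga and Saito \cite{HS12} constructed the tempered L-packets of $G^\sharp$ by restriction from $G$ and proved their character identities. Their parametrization was extended to all L-parameters in \cite{ABPS16}. Chao and Li \cite[Theorem 6.2.4]{CL14} then identified the two $R$-groups, together with their cocycles, for every tempered parameter; the groups were also identified by Choiy and Goldberg \cite{CG12}. The extension to Arthur parameters is raised in \cite[Remark 6.2.6]{CL14}.

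Two recent papers go beyond the tempered case. Fatou and Lemaire \cite{FL25} prove the character identities of automorphic induction for unitary representations, which is the case $D=F$. Atobe, Kaletha, M\'inguez and Shin \cite{AKMS26} prove the intertwining relation for $G$ itself. For $G^\sharp$, this accounts for the elements in the identity component of the centralizer, whose image in the $R$-group is trivial. As far as we know, the character identities for non-split $G^\sharp$ have not been obtained for general Arthur parameters, and the intertwining relation on the other components has not been obtained even for tempered ones.

We treat all $D$, all Arthur parameters and all components. A parameter $\psi^\sharp$ of $G^\sharp$ lifts to a parameter $\psi$ of $G$. Badulescu's correspondence attaches to $\psi$ either zero or an irreducible unitary representation $\pi$, and the packet $\Pi_{\psi^\sharp}$ consists of the constituents of $\pi|_{G^\sharp}$. Write $\pi = I_P(\sigma)$, where $\sigma$ has a discrete Arthur parameter, and let $\sigma^\sharp$ be a constituent of the restriction of $\sigma$. Denote by $X(\cdot)$ the group of characters of $F^\times$ which fix a parameter or a representation under twisting. Our main result, Theorem \ref{prop:main}, comprises
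\begin{enumerate}
  \item the character identities for $\Pi_{\psi^\sharp}$, including the vanishing of all transfers when the packet is empty;
  \item the local intertwining relation, which we obtain from an identity of operators on $\pi$;
  \item a description of the dual and Knapp-Stein $R$-groups as subgroups
    $$ R_{\psi^\sharp,\sigma^\sharp} \subset R_{\sigma^\sharp} \subset Z(\sigma)^\perp/X(\sigma), $$
    where $Z(\sigma)^\perp$ is an explicit subgroup of $X(\pi)$. The commuting algebra of $I_{P^\sharp}(\sigma^\sharp)$ is a twisted group algebra of the largest group, and its cocycle restricts on $R_{\psi^\sharp,\sigma^\sharp}$ to the class predicted by $\tS_{\psi^\sharp}$.
\end{enumerate}
The three groups coincide for tempered parameters, which is the theorem of Chao and Li, and for all parameters when $D=F$. In general both inclusions can be strict. In particular the isomorphism of Hiraga and Saito between the component group and $X(\pi)$, whose extension is assumed in \cite[Remark 6.2.6]{CL14}, survives only as an embedding.

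Let us say exactly what is proved about constants. We fix the transfer factors arbitrarily; on a non-quasisplit group they are only defined up to scalars. The intertwining relation then holds with a constant $\kappa$ which is \emph{the same for all parameters} attached to a given endoscopic datum, so that one rescaling of transfer factors makes it exact. The character identities carry a normalizing scalar, as they do in \cite{Ar06,HS12}; it can be taken to be $1$ when $D=F$. We do not evaluate these constants for the rigid normalization of Kaletha \cite{Ka16}.

The proof has a global step and a local step. The twisted trace formula shows that $\kappa$ is constant on square-integrable representations; arguments of this type appear in \cite{HL10,KMSW14,AKMS26}. Only elliptic terms are involved, so no weighted fundamental lemma is needed. The local step shows that the twisted character of a cyclic intertwining operator on $\sigma \times \omega\sigma \times \cdots \times \omega^{t-1}\sigma$ is a ring homomorphism in $\sigma$, when $\sigma$ is supported on the real twists of one cuspidal representation. This imitates the construction of Adams operations by cyclic permutations \cite{At66}. We identify that homomorphism with endoscopic transfer on generators. Tadi\'c's determinantal formula then gives the identities for Speh representations, much as it does for the Jacquet-Langlands correspondence in \cite{Ta06}. The theorem of \cite{AKMS26} is used when the representations $\omega^i\sigma$ are not distinct.

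\paragraph{Organization of this article}
Arthur parameters and intertwining operators for $G$ are recalled in \S\ref{sec:prelim}, and endoscopy twisted by a character in \S\ref{sec:endoscopy}. The global step occupies \S\ref{sec:tempered} and the local step \S\ref{sec:cyclic}. They are combined in \S\ref{sec:identities}. In \S\ref{sec:SL} we restrict to $G^\sharp$, prove the main theorem and give the examples.

\section{Preliminaries}\label{sec:prelim}
\subsection{Conventions}
\paragraph{Fields and groups}
We fix a finite extension $F$ of $\mathbb{Q}_p$, a non-trivial additive character $\psi_F$, and a central division $F$-algebra $D$ of dimension $d^2$. Put $G_n := \GL_D(n)$. Groups over a local field are identified with their rational points. A character $\chi$ of $F^\times$ is also viewed as a character of the Weil group $W_F$, and of $G_n$ through the reduced norm. We write $\nu := |\cdot|_F$, and $\mu_r$ for the group of complex $r$-th roots of unity.

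\paragraph{Representations}
Representations of $p$-adic groups are smooth and of finite length. Normalized induction from a standard parabolic subgroup is written $I_P$ or $\times$. We always identify $\chi(\sigma \times \sigma')$ with $\chi\sigma \times \chi\sigma'$ by $\varphi \mapsto \chi\varphi$. A product of irreducible unitary representations is irreducible \cite{Se09}.

\paragraph{Twisted characters}
Let $\omega$ be a character of $F^\times$ of finite order. An \emph{$\omega$-operator} on $\pi$ is an isomorphism $A: \pi \to \omega\pi$. Its twisted character is the distribution
$$ \Theta(\pi,A): f \longmapsto \Tr(A\pi(f)). $$
If $\pi$ is irreducible, then $A$ is unique up to a scalar and $\Theta(\pi,A) \neq 0$, so $\Theta(\pi,A)$ determines $A$. A twisted character is supported on $\ker\omega$, where it is a linear combination of ordinary characters. Hence the usual character formulas for induction and for Jacquet modules apply to it. Parabolic induction defines a product on the $\omega$-equivariant distributions of the various $G_n$, for which
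$$ \Theta(\pi,A)\,\Theta(\pi',A') = \Theta(\pi \times \pi', A \times A'). $$

\subsection{Arthur parameters}\label{sec:parameters}
A \emph{parameter} is a continuous unitarizable representation $\psi$ of $W_F \times \SU(2) \times \SU(2)$ of finite dimension. The irreducible ones are
$$ \tau[a,b] := \tau \boxtimes S_a \boxtimes S_b, $$
where $\tau$ is an irreducible unitary representation of $W_F$ and $S_a$ is irreducible of dimension $a$. We call $\psi$ \emph{tempered} if $b=1$ in each summand. Let $\phi_\psi$ be the L-parameter attached to $\psi$, and $\pi^*_\psi$ the corresponding unitary representation of $\GL(\dim\psi,F)$.

Let $\mathcal{R}(\tau)$ be the Grothendieck ring of the representations supported on the real twists of $\pi^*_{\tau[1,1]}$. It is the polynomial ring in the classes $\nu^x\pi^*_{\tau[a,1]}$, for $x \in \R$ and $a \geq 1$; such a generator is given degree $a$. By Tadi\'c's formula \cite{Ta95},
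\begin{equation}\label{eqn:Tadic}
  \pi^*_{\tau[a,b]} \text{ is given by a polynomial in the generators which does not depend on } \tau .
\end{equation}
This polynomial does not depend on $F$ either.

Let $k = k(\tau)$ be the least positive integer with $d \mid k\dim\tau$. The L-parameter $\tau \boxtimes S_k$ defines a cuspidal representation $\xi$ of some $G_m$. More generally $\tau \boxtimes S_{kl}$ defines the square-integrable representation
\begin{equation}\label{eqn:delta}
  \delta_l \subset \nu^{x_1}\xi \times \cdots \times \nu^{x_l}\xi, \qquad x_i = k\left(\tfrac{l+1}{2} - i\right).
\end{equation}
The Jacquet-Langlands map $\LJ$ is the ring homomorphism which sends $\nu^x\pi^*_{\tau[a,1]}$ to $\nu^x\delta_l$ if $a=kl$, and to $0$ if $k \nmid a$. A parameter is \emph{$D$-compatible} if $k(\tau)$ divides $a$ or $b$ for each of its summands $\tau[a,b]$.

\begin{theorem}[Badulescu {\cite[\S\S 2--3]{Ba08}}; see also {\cite[\S 2.3]{AKMS26}}]\label{prop:LJ}
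  If $\psi$ is not $D$-compatible, then $\LJ(\pi^*_\psi)=0$. Otherwise $\LJ(\pi^*_\psi) = e_\psi\pi_\psi$, where $e_\psi = \pm 1$ and $\pi_\psi$ is irreducible and unitary. If $\phi_\psi$ is relevant, i.e.\ $k(\tau) \mid a$ in each summand, then $e_\psi = 1$ and $\pi_\psi$ has L-parameter $\phi_\psi$. Exchanging the two copies of $\SU(2)$ replaces $\pi_\psi$ by its Aubert dual.
\end{theorem}

It follows from the definition that $\pi_{\psi\oplus\psi'} = \pi_\psi \times \pi_{\psi'}$ and $\pi_{\chi\psi} = \chi\pi_\psi$, and that the L-parameter of $\pi_\psi$ has the same infinitesimal character as $\phi_\psi$.

\subsection{Normalized intertwining operators}\label{sec:operators}
Let $\sigma = \pi_\psi$ and $\sigma' = \pi_{\psi'}$ be representations of $G_n$ and $G_{n'}$. The Langlands-Shelstad representative of the exchange of the two blocks is
$$ \tilde{w} = \begin{pmatrix} 0 & 1_{n'} \\ (-1)^{n'd} 1_n & 0 \end{pmatrix}. $$
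It has reduced norm $1$. Let $J(z): \nu^z\sigma \times \sigma' \to \sigma' \times \nu^z\sigma$ be the meromorphic family given by $\int \varphi(\tilde{w}^{-1}xg)\,\mathrm{d}x$, followed by the flip of the two tensor factors. The integral is over the unipotent radical, with the measure which is self-dual for $\psi_F \circ \mathrm{Trd}$ in each entry. With $\phi = \phi_\psi$ and $\phi' = \phi_{\psi'}$, put
\begin{equation}\label{eqn:r}
  r(z) := \frac{L(z,\phi\otimes\phi'^\vee)}{\varepsilon(z,\phi\otimes\phi'^\vee,\psi_F)\,L(1+z,\phi\otimes\phi'^\vee)}, \qquad R(\sigma,\sigma') := r(z)^{-1}J(z)\big|_{z=0}.
\end{equation}
This operator depends on $\psi$ and $\psi'$, which will be clear from the context.

By \cite[Appendix A]{AKMS26} (see also \cite[Chapter 2]{KMSW14}), these operators are well defined and \emph{multiplicative}: a composite of exchanges of adjacent factors in $\sigma_1 \times \cdots \times \sigma_t$ depends only on the resulting permutation $w$. We denote it by $R_w$. The same holds for the meromorphic families. The operators $R_w$ commute with isomorphisms of the factors. They also commute with twisting all factors by one character, because $\tilde{w}$ has reduced norm $1$. When $D=F$ all of this holds for generic unitary representations and their L-parameters as well, also over $\C$.

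\begin{theorem}[{\cite[Theorem 1.1]{AKMS26}}]\label{prop:AKMS}
  There is a constant $c_m$, depending only on $G_m$, such that $R(\pi_\psi,\pi_\psi) = c_m e_\psi$ for every irreducible $D$-compatible $\psi$ of dimension $md$.
\end{theorem}

In \emph{loc.\ cit.}\ the flip is replaced by its multiple normalized by twisted endoscopy, and the resulting operator is the identity. The twisted character of the flip is $(g_1,g_2) \mapsto \Theta_{\pi_\psi}(g_1g_2)$. By Theorem \ref{prop:LJ}, the multiple in question is therefore $e_\psi$ times a constant depending only on $G_m$. This gives the formulation above.

\section{Twisted endoscopy}\label{sec:endoscopy}
\subsection{Transfer}\label{sec:transfer}
Let $\omega$ have order $r$, and let $E/F$ be the associated cyclic extension. Put $G = G_n$ and $N = nd$. We recall the endoscopy of $(G,\omega)$ from \cite{KS99,HS12}.

An endoscopic datum is given by a semisimple $s \in \GL(N,\C)$ whose multiset of eigenvalues is stable under $\mu_r$. Choose one eigenvalue in each $\mu_r$-orbit, and let the $N_i$ be their multiplicities. The group
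$$ \{ (g,x) \in \GL(N,\C) \times W_F : sgs^{-1} = \omega(x)g \} $$
is the L-group of $H_s := \prod_i \GL(N_i,E)$, in such a way that its inclusion into the L-group of $G$ induces $(\phi_i)_i \mapsto \bigoplus_i \Ind_{W_E}^{W_F}\phi_i$ on parameters. The datum is \emph{elliptic} when there is only one orbit.

For each datum we fix a transfer factor $\Delta$, without its term $\Delta_{\mathrm{IV}}$. The transfer of a virtual representation $\pi'$ of $H_s$ is the distribution given on regular semisimple elements by
\begin{equation}\label{eqn:transfer}
  |D^G(\gamma)|^{1/2}\,\Tran_s(\pi')(\gamma) = \sum_{\gamma'} \Delta(\gamma',\gamma)\,|D^{H_s}(\gamma')|^{1/2}\,\Theta_{\pi'}(\gamma').
\end{equation}
Here $D^G$ and $D^{H_s}$ are the Weyl discriminants, and $\gamma'$ ranges over the conjugacy classes of $H_s$ with the same characteristic polynomial over $F$ as $\gamma$. The pairs $(s,\omega)$ and $(s^{-1},\omega^{-1})$ define the same L-group. Of the two resulting conventions, we take the one in which $\Tran_s(\pi')$ has the same equivariance as the twisted characters $\Theta(\pi,A)$.

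\begin{lemma}\label{prop:descent}
  Transfer commutes with twisting by characters of $F^\times$. Suppose moreover that $s = s_1 \oplus \cdots \oplus s_l$, where the eigenvalues of each $s_i$ are $\mu_r$-stable, so that $L' := \prod_i H_{s_i}$ is a Levi subgroup of $H_s$.
  \begin{enumerate}
    \item If the size of some $s_i$ is not divisible by $d$, then $\Tran_s$ vanishes on the representations induced from $L'$.
    \item Otherwise $L'$ is endoscopic for a Levi subgroup $L$ of $G$. The restriction of $\Delta$ to $L' \times L$ is $c$ times the product of the factors for the $s_i$, for some $c \in \C^\times$, and
      $$ \Tran_s(\pi'_1 \times \cdots \times \pi'_l) = c \prod_i \Tran_{s_i}(\pi'_i). $$
    \item In the situation of 2, suppose that $s$ is elliptic, $c=1$ and $\Tran_s(\pi') = \Theta(\pi,A)$. Then the transfer from $L'$ to $L$ of the normalized Jacquet module of $\pi'$ is the twisted character of the normalized Jacquet module of $(\pi,A)$.
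  \end{enumerate}
\end{lemma}
\begin{proof}
  Twisting and 1 are clear from \eqref{eqn:transfer}, since the irreducible factors of the characteristic polynomial of $\gamma$ have degrees divisible by $d$. Assertion 2 is the parabolic descent of transfer \cite[Chapitre I]{MW16}.

  Assertion 3 is also familiar, cf.\ \cite{Hi04}. Take $\gamma = (\gamma_i) \in L$ such that the eigenvalues of $\gamma_i$ are much smaller than those of $\gamma_{i+1}$, for all $i$. Separating eigenvalues by their absolute value identifies the classes $\gamma'$ in \eqref{eqn:transfer} with the classes of $L'$ that match $\gamma$ in $L$. By Casselman's formula, \eqref{eqn:transfer} becomes the asserted identity at $\gamma$. Both sides of that identity are finite under the center of $L$, so it holds everywhere.
\end{proof}

Let $\psi$ be a parameter with $s\psi s^{-1} = \omega\psi$. The chosen eigenspaces of $s$ carry a parameter $\psi_s$ of $H_s$. Put
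$$ \Theta'(\psi,s) := \Tran_s(\pi^*_{\psi_s}). $$

\begin{definition}\label{def:identity}
  We say that \emph{the character identity holds} for $(\psi,s)$ if either $\psi$ is not $D$-compatible and $\Theta'(\psi,s)=0$, or $\psi$ is $D$-compatible and
  $$ \Theta'(\psi,s) = \Theta(\pi_\psi, A_\psi(s)) $$
  for an $\omega$-operator $A_\psi(s)$, necessarily unique.
\end{definition}

\subsection{Cyclic data}\label{sec:cyclic-data}
Let $t \geq 1$ and let $s$ be an endoscopic datum for $(G_m,\omega^t)$, acting on $V = \C^{md}$. Define $u = u(s,t)$ on $V^t$ by
$$ u(v_0,\ldots,v_{t-1}) := (v_1,\ldots,v_{t-1},sv_0). $$
For a parameter $\psi$ and a representation $\sigma$, put
$$ \cyc{\psi} := \psi \oplus \omega\psi \oplus \cdots \oplus \omega^{t-1}\psi, \qquad \cyc{\sigma} := \sigma \times \omega\sigma \times \cdots \times \omega^{t-1}\sigma. $$
If $s\psi s^{-1} = \omega^t\psi$, then $u\cyc{\psi}u^{-1} = \omega\cyc{\psi}$. In parallel, an $\omega^t$-operator $B$ on $\sigma = \pi_\psi$ gives an $\omega$-operator
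\begin{equation}\label{eqn:C}
  C(\sigma,B): \cyc{\sigma} \xrightarrow{\;R_w\;} \omega\sigma \times \cdots \times \omega^{t-1}\sigma \times \sigma \xrightarrow{1 \times \cdots \times 1 \times B} \omega\sigma \times \cdots \times \omega^t\sigma = \omega\cyc{\sigma},
\end{equation}
where $w$ moves the first factor to the end. We add a subscript $t$ to $C$ and to $\cyc{\cdot}$ when necessary.

If the character identity holds for both $(\psi,s)$ and $(\cyc{\psi},u)$, we define $\kappa(\psi) \in \C^\times$ by
\begin{equation}\label{eqn:kappa}
  A_{\cyc{\psi}}(u) = \kappa(\psi)\, C(\pi_\psi, A_\psi(s)).
\end{equation}
The intertwining relation amounts to the independence of $\kappa(\psi)$ from $\psi$. Two cases of invariance are immediate. Twisting $\psi$ by a character changes neither the validity of the character identities nor $\kappa(\psi)$. Changing $\psi_F$ multiplies $\kappa(\psi)$ by a scalar independent of $\psi$, because $\phi_\psi \otimes \phi_\psi^\vee$ has trivial determinant.

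\begin{proposition}\label{prop:split}
  Suppose $D=F$, and allow $F=\C$. Let $\psi$ range over the L-parameters with $s\psi s^{-1} = \omega^t\psi$ for which $\pi^*_{\psi_s}$ is generic and unitary. Then both character identities hold, and $\kappa(\psi)$ is independent of $\psi$.
\end{proposition}
\begin{proof}
  Call an operator on a generic representation \emph{Whittaker-normalized} if it fixes the Whittaker functional. For an elliptic datum, the character identity is the theorem of Henniart and Herb \cite{HH95}, and $A_\psi(s)$ is the Whittaker-normalized operator times a constant independent of $\psi$ \cite{HL10,HI12}. Over $\C$ there is nothing to prove here. Jacquet's integral, formed with Weyl representatives of determinant $1$, shows that a product of Whittaker-normalized operators is Whittaker-normalized. By Lemma \ref{prop:descent}, the same statement then holds for every datum.

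  Shahidi's formula for local coefficients \cite{Sh84,Sh85} says that the operators $R_w$ respect Jacquet's Whittaker functionals. Hence $C(\pi_\psi,B)$ is Whittaker-normalized whenever $B$ is. So $\kappa(\psi)$ is the ratio of the constants attached to $u$ and $s$.
\end{proof}

\section{Tempered parameters}\label{sec:tempered}
\subsection{A global identity}\label{sec:global}
Keep the notation of \S\ref{sec:cyclic-data} and suppose that $s$ is elliptic. Let $r'$ be the order of $\omega^t$, so that $tr' = \mathrm{lcm}(r,t)$, and put $N' := md/r'$. We make four choices, none of which involves a parameter.

\begin{enumerate}
  \item A totally complex number field $K$, a place $v_0$ with $K_{v_0} = F$, and a Hecke character $\dot\omega$ of order $tr'$ with $\dot\omega_{v_0} = \omega$. To find them, extend $\omega$ to a Hecke character of finite order and pass to the decomposition field of $v_0$. This gives an extension of order $r$. Choose an odd finite place $v'$ where that extension is trivial, and multiply it by a character of order $tr'$ which is trivial at $v_0$ and has order $tr'$ at $v'$. Such a character exists by the Grunwald-Wang theorem, as no non-trivial component is prescribed above $2$. Let $\dot{E} \supset \dot{E}'$ be the cyclic extensions of $K$ defined by $\dot\omega$ and $\dot\omega^t$.
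  \item Three further finite places $v_1,v_2,v_3$, inert in $\dot{E}$. Let $\dot{D}$ be the division algebra over $K$ with $\dot{D}_{v_0} = D$ which splits outside $\{v_0,v_1\}$, and write $\dot{G}_n := \GL_{\dot{D}}(n)$.
  \item For $v \in \{v_1,v_2,v_3\}$, a unitary character $\theta_v$ of $\dot{E}'^\times_v$ whose restriction to the units has $r'$ distinct conjugates over $K_v$. Then $\Ind(\theta_v) \boxtimes S_{N'}$ is irreducible, and it is fixed by $\dot\omega_v^i$ only when $t \mid i$.
  \item A global additive character, and local transfer factors for $s$ and for $u$ whose products are the canonical adelic factors. At $v_0$ we take the given ones.
\end{enumerate}

Now let $\psi$ be a tempered parameter such that $s\psi s^{-1} = \omega^t\psi$ and $\psi_s$ is irreducible. Square-integrable representations at finitely many finite places can be globalized up to unramified twists \cite{Cl86,AC89}. So there is a unitary cuspidal automorphic representation $\Sigma'$ of $\GL(N')$ over $\dot{E}'$ whose components are $\pi^*_{\psi_s}$ at $v_0$ and the twisted Steinberg representation $\theta_v\St$ at $v_1,v_2,v_3$, up to such twists. These twists come from characters of $K_v^\times$, so we may ignore them by \S\ref{sec:cyclic-data}.

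Let $\Sigma^*$ be the automorphic induction of $\Sigma'$ to $K$, and $\Pi'$ its base change to $\dot{E}$. Both liftings exist and are compatible with local parameters at all places \cite{AC89,He12,HT01}. Looking at $v_2$, we see that $\Sigma^*$ and $\Pi'$ are cuspidal, that $\dot\omega^i\Sigma^* \simeq \Sigma^*$ exactly when $t \mid i$, and that $\Pi'$ has $r'$ conjugates over $K$. Let $\psi_v$ be the L-parameter of $\Sigma^*_v$, realized so that $(\psi_v)_s$ is that of $\Sigma'_v$. The $\lambda$-eigenspace of $u$ projects isomorphically onto the $\lambda^t$-eigenspace of $s$. Hence $\cyc{\psi_v}_u$ is the L-parameter of $\Pi'_v$.

By the global Jacquet-Langlands correspondence \cite{Ba08}, $\Sigma^*$ comes from a discrete automorphic representation $\Sigma$ of $\dot{G}_m$ if and only if $\psi$ is $D$-compatible. In that case $\Sigma$ has multiplicity one and $\Sigma_v = \pi_{\psi_v}$. Multiplication of automorphic forms by $\dot\omega^{-t}$ is then an $\dot\omega^t$-operator on $\Sigma$, which we factor as $\bigotimes_v B_v$.

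Call a test function $f = \bigotimes_v f_v$ on $\dot{G}_{mt}$ \emph{admissible} if $f_{v_2}$ and $f_{v_3}$ are supported on the regular elliptic set.

\begin{proposition}\label{prop:global}
  There is a constant $c \neq 0$, independent of $\psi$ and $\Sigma'$, with the following property. If $\psi$ is $D$-compatible, then for all admissible $f$,
  \begin{equation}\label{eqn:global}
    \prod_v \Theta'(\cyc{\psi_v},u)(f_v) = c \prod_v \Theta\big(\cyc{\Sigma_v}, C(\Sigma_v,B_v)\big)(f_v).
  \end{equation}
  Otherwise the left-hand side is zero. At $v_2$ and $v_3$, the distribution $\Theta'(\cyc{\psi_v},u)$ does not vanish on the regular elliptic set.
\end{proposition}
\begin{proof}
  Up to isomorphism, $u$ is the only elliptic endoscopic datum of $(\dot{G}_{mt},\dot\omega)$. Its group $\dot{H}$ is $\GL(N')$ over $\dot{E}$. We use the identity between discrete parts of trace formulas
  $$ I_{\mathrm{disc}}(\dot\omega,f) = \iota\, I^{\dot{H}}_{\mathrm{disc}}(f^{\dot{H}}), \qquad \iota > 0, $$
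  which remains valid after fixing the infinitesimal character and the Hecke eigenvalues outside a finite set of places \cite[X.8.1]{MW16}. For admissible $f$ both sides are sums of regular elliptic orbital integrals, so this is the stabilization of \cite[\S 6]{KS99}. We fix the eigenvalues of the isobaric sum of the $\dot\omega^i\Sigma^*$, $0 \leq i < t$.

  Consider $\dot{H}$. The Galois conjugates of a contributing representation have the same isobaric sum as those of $\Pi'$. By \cite{JS81}, it is one of the $r'$ conjugates of $\Pi'$. The Galois group acts by automorphisms of the endoscopic datum, and these preserve the canonical adelic transfer factor. So the conjugates contribute equally, and we obtain $\iota r'$ times the left-hand side of \eqref{eqn:global}.

  On the other side, the terms are indexed by a Levi subgroup, a discrete automorphic representation of it, and a regular Weyl element carrying that representation to its $\dot\omega$-twist. By \cite{Ba08,JS81} there is no term unless $\Sigma$ exists. When it does, the Levi subgroup is $(\dot{G}_m)^t$, the representation is an ordering of the $\dot\omega^i\Sigma$, and the Weyl element is a uniquely determined $t$-cycle. All orderings contribute equally, by the functional equation of the global intertwining operators. For the standard ordering, the operator in the trace is the global intertwining operator followed by multiplication by $\dot\omega^{-1}$. Realize $\dot\omega^i\Sigma$ on the forms $\dot\omega^i\varphi$, $\varphi \in \Sigma$. Since $\dot\omega^{-1}\varphi = \dot\omega^{t-1}(\dot\omega^{-t}\varphi)$, that operator is $\bigotimes_v C(\Sigma_v,B_v)$ times the product of the local factors \eqref{eqn:r}. By the functional equation of Rankin-Selberg L-functions, this product equals
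  $$ \prod_{i=1}^{t-1} \frac{L(1,\dot\omega^{i}\Sigma^* \times \Sigma^{*\vee})}{L(1,\dot\omega^{-i}\Sigma^* \times \Sigma^{*\vee})}. $$
  Each L-value is finite and non-zero, and the substitution $i \mapsto t-i$ shows that the product is $1$. The remaining coefficient depends only on $t$. This proves the first two assertions.

  At $v_2$ and $v_3$ the group is split, so $\Delta(\gamma',\gamma)$ is invariant under Galois conjugation of $\gamma'$. As $\Pi'_v$ is a twisted Steinberg representation, the terms of \eqref{eqn:transfer} are all equal and non-zero when $\gamma$ is elliptic, close to $1$, and comes from $\dot{H}$.
\end{proof}

\subsection{Local consequences}
The first consequence is essentially a result of Hiraga and Saito \cite{HS12}. We include the deduction in order to have it in the form of Definition \ref{def:identity}.

\begin{proposition}\label{prop:tempered-identity}
  The character identity holds for $(\psi,s)$ whenever $\psi$ is tempered.
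\end{proposition}
\begin{proof}
  By Lemma \ref{prop:descent} we may assume that $s$ is elliptic and $\psi_s$ is irreducible. Apply Proposition \ref{prop:global} with $t=1$. Suppose that $\psi$ is $D$-compatible. Choose the $f_v$, for $v \neq v_0$, so that the factors on the right of \eqref{eqn:global} are non-zero. This is possible at $v_2$ and $v_3$ by Propositions \ref{prop:split} and \ref{prop:global}. Then the non-zero distribution $\Theta(\pi_\psi,B_{v_0})$ is a multiple of $\Theta'(\psi,s)$, as required.

  Suppose that $\psi$ is not $D$-compatible. The factors on the left with $v \neq v_0$ can be made non-zero: at $v_1$ by the case just treated, and elsewhere by Propositions \ref{prop:split} and \ref{prop:global}. Hence $\Theta'(\psi,s)=0$.
\end{proof}

\begin{proposition}\label{prop:tempered-kappa}
  Fix $\omega$, $t$ and $s$. Then $\kappa(\psi)$ has the same value for all irreducible, tempered, $D$-compatible $\psi$ with $s\psi s^{-1} = \omega^t\psi$.
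\end{proposition}
\begin{proof}
  For such $\psi$, the datum $s$ is elliptic and $\psi_s$ is irreducible, so \S\ref{sec:global} applies. The character identities are now known at every place. Write $A_{\psi_v}(s) = b_vB_v$. Proposition \ref{prop:global}, applied with $(\dot\omega^t,1)$ in place of $(\dot\omega,t)$ and with the same $\Sigma'$, shows that $\prod_v b_v$ is a constant $c'$ independent of $\psi$. Applied with $(\dot\omega,t)$, it gives
  $$ \prod_v b_v\,\kappa(\psi_v) = c. $$
  Almost all factors in these products are $1$, by the fundamental lemma. Thus $\prod_v \kappa(\psi_v) = c/c'$. For $v \notin \{v_0,v_1\}$, the number $\kappa(\psi_v)$ does not depend on $\psi_v$, by Proposition \ref{prop:split}. The parameter $\psi_{v_1}$ was fixed in advance, up to a twist. Therefore $\kappa(\psi_{v_0})$ does not depend on $\psi$.
\end{proof}

\section{Cyclic powers}\label{sec:cyclic}
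In this section we fix $\omega$ and $\tau$, and take $k$, $\xi$, $G_m$ as in \S\ref{sec:parameters}. We let $t$ be the \emph{least} positive integer with $\omega^t\tau \simeq \tau$. Put $\eta := \omega^t$ and fix an $\eta$-operator $B_\xi$ on $\xi$.

For $x \in \R^l$ put $\xi_x := \nu^{x_1}\xi \boxtimes \cdots \boxtimes \nu^{x_l}\xi$ and $I(x) := \nu^{x_1}\xi \times \cdots \times \nu^{x_l}\xi$. Let $\mathcal{C}$ be the class of all subquotients of the $I(x)$. It is stable under products. Let $\mathcal{R}(\xi)$ be the ring spanned by its irreducible members, so that $\LJ$ maps $\mathcal{R}(\tau)$ to $\mathcal{R}(\xi)$.

\subsection{Normal operators}
The $\nu^x\delta_l$ are fixed by $\eta$. By the Langlands classification, so is every irreducible member of $\mathcal{C}$. It follows that every $\eta$-operator $B$ on $\sigma \in \mathcal{C}$ preserves a composition series. Indeed, if $\sigma_0 \subset \sigma$ is irreducible with an $\eta$-operator $B_0$, an eigenvector of $h \mapsto BhB_0^{-1}$ on $\Hom(\sigma_0,\sigma)$ has $B$-stable image. The same argument applies to the Jacquet module of $\sigma$ with respect to $(G_m)^l$, on which $B$ also acts.

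\begin{definition}
  The operator $B$ is \emph{normal} if the composition factors of this Jacquet module, equipped with the operators induced by $B$, are all isomorphic to pairs $(\xi_x, B_\xi^{\otimes l})$.
\end{definition}

\begin{lemma}\label{prop:normal}
  Normality passes to stable subquotients and to products. Every irreducible $\sigma \in \mathcal{C}$ has a unique normal operator $B_\sigma$.
\end{lemma}
\begin{proof}
  For subquotients, use the exactness of the Jacquet functor. The operator $B \times B'$ sends a function $\varphi$ to $g \mapsto \eta(g)^{-1}(B \otimes B')\varphi(g)$. It thus preserves the Bruhat filtration of the Jacquet module. The non-zero graded pieces are shuffles of the tensor product of the Jacquet modules of the two factors. Represent the shuffles by signed block permutation matrices of reduced norm $1$. Then $B \times B'$ acts on each piece by $B \otimes B'$, so it is normal.

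  Consequently $I(x)$ has a normal operator, and so have its irreducible subquotients. Uniqueness holds because their Jacquet modules are non-zero, and $(\xi_x, cB_\xi^{\otimes l}) \simeq (\xi_x, B_\xi^{\otimes l})$ forces $c=1$.
\end{proof}

Note that $B_\sigma^j$ is the normal operator relative to $(\eta^j,B_\xi^j)$, and that $B_{\nu^x\sigma} = B_\sigma$.

\subsection{A ring homomorphism}
We need intertwining operators for reducible representations, so we change the normalization. Let $\sigma,\sigma' \in \mathcal{C}$ and $i \not\equiv i' \pmod t$. Let $\phi$ and $\phi'$ be the sums of the L-parameters in the cuspidal supports of $\omega^i\sigma$ and $\omega^{i'}\sigma'$. Put
$$ R^\gamma(\omega^i\sigma,\omega^{i'}\sigma') := \gamma(z,\phi\otimes\phi'^\vee,\psi_F)\,J(z)\big|_{z=0}. $$

Let us check that this makes sense. By the minimality of $t$, the L-factors of $\omega^{\pm(i-i')}\tau\otimes\tau^\vee$ have no real poles. So the $\gamma$-factor is finite and non-zero at $0$. If $\sigma$ and $\sigma'$ are cuspidal, $J(z)$ is regular at $0$ since the two factors are not isomorphic. If they are of the form $I(x)$, then $J(z)$ is a composite of such operators. Regularity passes to subquotients, because $J(z)$ is functorial.

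For cuspidal factors, $R^\gamma$ is $R$ multiplied by
\begin{equation}\label{eqn:ratio}
  L(1-z,\phi^\vee\otimes\phi')\big/L(1+z,\phi\otimes\phi'^\vee),
\end{equation}
and this ratio is inverted for the reverse exchange. So $R^\gamma$ is multiplicative on products of cuspidal representations, as a meromorphic family. Since $\gamma$-factors are multiplicative in $\phi$ and $\phi'$, the operator $R^\gamma$ which exchanges two products is the composite of the exchanges of their factors. Hence $R^\gamma$ is multiplicative for the $I(x)$, and then for their subquotients. It commutes with morphisms and with twisting.

For $\sigma \in \mathcal{C}$ and an $\eta$-operator $B$, define $C^\gamma(\sigma,B)$ by \eqref{eqn:C}, with $R^\gamma$ in place of $R$. Define a linear map on $\mathcal{R}(\xi)$ by
$$ \Cyc(\sigma) := \Theta\big(\cyc{\sigma}, C^\gamma(\sigma,B_\sigma)\big), \qquad \sigma \text{ irreducible}. $$

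\begin{proposition}\label{prop:Cyc}
  The map $\Cyc$ is a ring homomorphism which commutes with twisting by $\nu^x$. If $\sigma = \pi_\psi$ with $\psi = \tau[a,b]$, then $C^\gamma(\sigma,B) = C(\sigma,B)$.
\end{proposition}
\begin{proof}
  We first show that $\Theta(\cyc{\sigma},C^\gamma(\sigma,B))$ is additive in the pair $(\sigma,B)$. Let $\sigma' \subset \sigma$ be $B$-stable, with quotient $\sigma''$. Filter $\cyc{\sigma}$ by the number of tensor factors lying in $\sigma'$. The graded representation is a direct sum indexed by the subsets $S \subset \Z/t\Z$, the summand for $S$ having $\sigma'$ in the positions of $S$ and $\sigma''$ elsewhere. By functoriality, $C^\gamma(\sigma,B)$ preserves the filtration and maps the summand for $S$ to the one for $S-1$. Only $S = \Z/t\Z$ and $S = \emptyset$ contribute to the trace. On these two summands the operator is $C^\gamma(\sigma',B)$ and $C^\gamma(\sigma'',B)$, because the normalizing scalar depends only on the cuspidal support. This proves additivity. By Lemma \ref{prop:normal}, the formula defining $\Cyc$ is therefore valid for every $\sigma \in \mathcal{C}$ with a normal operator.

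  Next, take two pairs $(\sigma,B)$ and $(\sigma',B')$. Moving $\omega^i\sigma'$ past $\omega^{i'}\sigma$ for all $0 \leq i < i' < t$ gives an isomorphism
  \begin{equation}\label{eqn:shuffle}
    \cyc{\sigma\times\sigma'} \xrightarrow{\;\sim\;} \cyc{\sigma} \times \cyc{\sigma'}.
  \end{equation}
  It carries $C^\gamma(\sigma\times\sigma',B\times B')$ to $C^\gamma(\sigma,B) \times C^\gamma(\sigma',B')$. Indeed, in both composites we can commute $B$ and $B'$ to the end. What remains are two sequences of exchanges effecting the same permutation of the $2t$ factors, and they agree by multiplicativity. Neither sequence exchanges $\omega^i\sigma$ with $\omega^i\sigma'$, so every operator involved is defined. As $B_\sigma \times B_{\sigma'}$ is normal, $\Cyc$ is a ring homomorphism. Compatibility with twisting is clear.

  Finally let $\sigma = \pi_\psi$. A $\gamma$-factor depends only on the infinitesimal character, so we may compute it from $\phi_\psi$. By \eqref{eqn:ratio}, the ratio of $C^\gamma$ to $C$ is
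  $$ \prod_{i=1}^{t-1} \frac{L(1,\omega^i\phi_\psi\otimes\phi_\psi^\vee)}{L(1,\omega^{-i}\phi_\psi\otimes\phi_\psi^\vee)}. $$
  All values are finite, and the product is $1$ because $\omega^t\phi_\psi \simeq \phi_\psi$.
\end{proof}

\subsection{Comparison with transfer}
Let $\tau_E$ be an irreducible constituent of $\tau|_{W_E}$. Since $E/F$ is cyclic, Clifford theory gives $\Ind_{W_E}^{W_F}\tau_E \simeq \cyc{\tau}$.

When $d \mid jr$, the group $\GL(j,E)$ is elliptic endoscopic for $(G_{jr/d},\omega)$. Choose a transfer factor for the least such $j$, say $j_0$. For the multiples of $j_0$, take the factor whose restriction to $\GL(j_0,E)^{j/j_0}$ is the product of copies of the chosen one. Declare the transfer to be zero when $d \nmid jr$. The constants in Lemma \ref{prop:descent} are then all $1$, so transfer is a ring homomorphism on $\mathcal{R}(\tau_E)$. Identify $\mathcal{R}(\tau)$ with $\mathcal{R}(\tau_E)$ by matching generators, and call $T$ the resulting homomorphism on $\mathcal{R}(\tau)$. By \eqref{eqn:Tadic}, $T(\pi^*_{\tau[a,b]})$ is the transfer of $\pi^*_{\tau_E[a,b]}$.

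\begin{theorem}\label{prop:comparison}
  There is $c \in \C^\times$ such that $T(y) = c^l\,\Cyc(\LJ(y))$ for every $y \in \mathcal{R}(\tau)$ of degree $kl$. In degrees not divisible by $k$, the map $T$ is zero.

  In particular, for $\psi = \tau[a,b]$, the transfer of $\pi^*_{\tau_E[a,b]}$ is zero if $\psi$ is not $D$-compatible, and otherwise equals
  \begin{equation}\label{eqn:Speh}
    c^{ab/k}\, e_\psi\, \Theta\big(\cyc{\sigma}, C(\sigma,B_\sigma)\big), \qquad \sigma := \pi_\psi.
  \end{equation}
\end{theorem}
\begin{proof}
  Both $T$ and $\Cyc\circ\LJ$ are ring homomorphisms commuting with real twists. So it suffices to consider the elements $y_a := \pi^*_{\tau[a,1]}$. By Proposition \ref{prop:tempered-identity}, we have $T(y_a)=0$ if $k \nmid a$, and
  $$ T(y_{kl}) = \lambda_l\,\Cyc(\delta_l) $$
  for some $\lambda_l \neq 0$. We have to prove that $\lambda_l = \lambda_1^l$.

  Take $x$ as in \eqref{eqn:delta} and $L := (G_{mt})^l$. The Jacquet module of $\pi^*_{\tau_E[kl,1]}$ for $l$ equal blocks is $\boxtimes_i\, \nu^{x_i}\pi^*_{\tau_E[k,1]}$. By Lemma \ref{prop:descent}, the twisted character of the Jacquet module of $\cyc{\delta_l}$ along $L$ is therefore
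  $$ \lambda_l^{-1}\lambda_1^l\, \bigotimes_i \Cyc(\nu^{x_i}\xi). $$

  We compute the same thing in another way. With its operator, $\cyc{\delta_l}$ is a stable subquotient of $\cyc{I(x)}$. By \eqref{eqn:shuffle}, the latter is $\cyc{\nu^{x_1}\xi} \times \cdots \times \cyc{\nu^{x_l}\xi}$ with the product operator. In its Jacquet module along $L$, consider the part on which the center of the $i$-th block has real exponent $x_i$, for all $i$. Since $x_1 > \cdots > x_l$, only the closed cell of the geometric lemma contributes to it. So this part is the irreducible representation $\boxtimes_i \cyc{\nu^{x_i}\xi}$, and its twisted character is $\bigotimes_i \Cyc(\nu^{x_i}\xi)$. The corresponding part for $\cyc{\delta_l}$ is either zero or all of it, and the first computation excludes zero. Hence $\lambda_l = \lambda_1^l$.

  The last assertion follows from Theorem \ref{prop:LJ} and Proposition \ref{prop:Cyc}.
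\end{proof}

\section{Arthur parameters for the inner forms of $\GL(N)$}\label{sec:identities}
\subsection{Character identities}
\begin{theorem}\label{prop:identity}
  The character identity holds for every parameter $\psi$ and every semisimple $s$ with $s\psi s^{-1} = \omega\psi$.
\end{theorem}
\begin{proof}
  Decompose $\psi_s$ into irreducible summands $\tau_{E,i}[a_i,b_i]$, and choose an irreducible constituent $\tau_i$ of $\Ind\,\tau_{E,i}$. This decomposes $s$ into elliptic data, and $\psi$ into the $\cyc{\tau_i[a_i,b_i]}$, each formed with the integer $t$ attached to $\tau_i$ in \S\ref{sec:cyclic}. The representation $\pi^*_{\psi_s}$ is induced from the $\pi^*_{\tau_{E,i}[a_i,b_i]}$. Apply Lemma \ref{prop:descent} and Theorem \ref{prop:comparison}. If some $\tau_i[a_i,b_i]$ is not $D$-compatible, the transfer is zero. Otherwise it is a non-zero multiple of the product of the twisted characters \eqref{eqn:Speh}, which is a twisted character of $\pi_\psi$.
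\end{proof}

For $D=F$, this gives another proof of the character identities of \cite{FL25} for $p$-adic representations of Arthur type.

\subsection{The intertwining relation}\label{sec:LIR}
Let $M$ be a Levi subgroup of $G$. A parameter $\psi$ with values in $\hat{M}$ is \emph{discrete for $M$} if it is irreducible on each block. Let $u$ be an element of the normalizer of $\hat{M}$, and $w$ its image in the Weyl group. Denote by $\Psi(M,u,\omega)$ the set of $D$-compatible parameters which are discrete for $M$ and satisfy $u\psi u^{-1} = \omega\psi$. We assume that it is not empty.

Group the blocks according to the cycles of $w$. After a conjugation we have
$$ M = \prod_i (G_{m_i})^{t_i}, \qquad u = \bigoplus_i u(s_i,t_i). $$
The members of $\Psi(M,u,\omega)$ are then the $\psi = \bigoplus_i \cyc{\psi_i}_{t_i}$, where $\psi_i$ is irreducible, $D$-compatible, and satisfies $s_i\psi_is_i^{-1} = \omega^{t_i}\psi_i$. Let $\sigma$ be the representation of $M$ attached to $\psi$, and let $\tilde{w}$ be the Langlands-Shelstad representative of $w$. We take $P$ to be standard; by multiplicativity, another choice only conjugates the operators below.

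The intertwining relation involves an isomorphism $\tilde{B}: \tilde{w}\sigma \to \omega\sigma$ normalized by the endoscopy of the twisted space $(M\tilde{w},\omega)$. On a cycle with first factor $\sigma_0$, such an isomorphism has the form
$$ v_0 \otimes \cdots \otimes v_{t-1} \longmapsto v_1 \otimes \cdots \otimes v_{t-1} \otimes Bv_0 $$
for an $\omega^t$-operator $B$ on $\sigma_0$. Its twisted character at $(g_0,\ldots,g_{t-1})$ is
$$ \prod_{j} \omega^j(g_j) \cdot \Theta(\sigma_0,B)(g_0 \cdots g_{t-1}). $$
In this way the endoscopy of $(M\tilde{w},\omega)$ is that of the pairs $(G_{m_i},\omega^{t_i})$, with $u$ corresponding to the $s_i$. Accordingly, we define $\tilde{B}_\psi(u)$ by taking $B = A_{\psi_i}(s_i)$ on the $i$-th cycle. The normalized intertwining operator formed with $\tilde{w}$ and $\tilde{B}_\psi(u)$ is the $\omega$-operator
$$ R_P(u,\psi) := \prod_i C_{t_i}(\pi_{\psi_i}, A_{\psi_i}(s_i)) $$
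on $I_P(\sigma) = \pi_\psi$, the product being taken in the sense of $\times$.

\begin{theorem}\label{prop:LIR}
  There is $\kappa \in \C^\times$ such that
  $$ A_\psi(u) = \kappa\, R_P(u,\psi) \qquad \text{for all } \psi \in \Psi(M,u,\omega). $$
\end{theorem}
\begin{proof}
  By Lemma \ref{prop:descent}, $A_\psi(u)$ is a fixed multiple of the product of the operators attached to the cycles. So we may assume that there is one cycle, and return to the notation of \S\ref{sec:cyclic-data}. We must show that the number $\kappa(\psi)$ of \eqref{eqn:kappa} is the same for all irreducible $D$-compatible $\psi$ with $s\psi s^{-1} = \omega^t\psi$.

  Write $\psi = \tau[a,b]$ on $V_\tau \otimes \C^{ab}$. By Schur's lemma, $s = s_\tau \otimes 1$. The tempered parameter $\tau[ab,1]$ can be realized on the same space, with the same $s$. By Proposition \ref{prop:tempered-kappa}, it suffices to prove that $\kappa(\tau[a,b])$ depends on $(a,b)$ only through $ab$. Below, $c'$ and $c''$ are non-zero scalars with this property.

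  Let $t_0$ be the least positive integer with $\omega^{t_0}\tau \simeq \tau$, and write $t = jt_0$. Put $\sigma := \pi_\psi$ and $e := e_\psi$. Let $B := B_\sigma$ be the normal $\omega^{t_0}$-operator, and put $C_0 := C_{t_0}(\sigma,B)$. We identify $\cyc{\sigma}_t$ with the product of $j$ copies of $\cyc{\sigma}_{t_0}$, using $B^p: \omega^i\sigma \to \omega^{i+pt_0}\sigma$ on the copy of index $p$, for $0 \leq p < j$. We now compute the three operators in \eqref{eqn:kappa}.

  First apply Theorem \ref{prop:comparison} to the character $\omega^t$, which fixes $\tau$. The normal operator is $B^j$, so
  $$ A_\psi(s) = c' e\, B^j. $$

  Secondly, $u = u(s_\tau,t) \otimes 1$. Under $W_F$ and $u(s_\tau,t)$, the space $(V_\tau)^t$ is a sum of $j$ irreducible subspaces. Each is induced from a constituent of $\tau|_{W_E}$. This decomposes $u$ into $j$ elliptic data, independently of $(a,b)$. Lemma \ref{prop:descent} and \eqref{eqn:Speh} give
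  $$ A_{\cyc{\psi}}(u) = c'' e^j\, C_0 \times \cdots \times C_0 \qquad (j \text{ factors}). $$

  Thirdly, under our identification, $C_t(\sigma,B^j)$ shifts the $t$ factors cyclically by one step and applies $B$ to those coming from the positions $0, t_0, \ldots, (j-1)t_0$. By multiplicativity it equals $(C_0 \times \cdots \times C_0) \circ R_{w_0}$, where $w_0$ cyclically permutes the $j$ copies of $\sigma$ in these positions. Now $w_0$ is a product of $j-1$ transpositions of copies of $\sigma$. The operator of each one is conjugate to an adjacent exchange $R(\sigma,\sigma)$. Theorem \ref{prop:AKMS} yields
  $$ C_t(\sigma,B^j) = (c_me)^{j-1}\, C_0 \times \cdots \times C_0. $$

  The powers of $e$ cancel in \eqref{eqn:kappa}, and we find $\kappa(\psi) = c''/(c'c_m^{j-1})$.
\end{proof}

\section{The inner forms of $\SL(N)$}\label{sec:SL}
\subsection{Restriction and commuting algebras}
Put $G^\sharp := \SL_D(n)$, and $M^\sharp := M \cap G^\sharp$ for any Levi subgroup $M$ of $G$. Let $\sigma$ be an irreducible representation of $M$. Denote by $X(\sigma)$ the finite group of characters $\omega$ of $F^\times$ with $\omega\sigma \simeq \sigma$. The $\omega$-operators on $\sigma$, for all such $\omega$, form a central extension
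$$ 1 \to \C^\times \to S(\sigma) \to X(\sigma) \to 1. $$
We use the following facts from \cite[Chapter 2]{HS12} and \cite[\S\S 3.1, 4.1]{CL14}. The algebra $\End_{M^\sharp}(\sigma)$ has a basis consisting of one $\omega$-operator for each $\omega \in X(\sigma)$. Under $S(\sigma) \times M^\sharp$ we have
\begin{equation}\label{eqn:decomp}
  \sigma \simeq \bigoplus_{\sigma^\sharp} \rho_{\sigma^\sharp} \boxtimes \sigma^\sharp,
\end{equation}
where $\sigma^\sharp \mapsto \rho_{\sigma^\sharp}$ is a bijection from the constituents of $\sigma|_{M^\sharp}$ onto the irreducible representations of $S(\sigma)$ on which scalars act by themselves. Two irreducible representations of $M$ share a constituent only if they are twists of each other. If $\pi = I_P(\sigma)$ is irreducible, then $\pi|_{G^\sharp} = I_{P^\sharp}(\sigma|_{M^\sharp})$, and induction of operators embeds $S(\sigma)$ into $S(\pi)$.

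Let $\sigma$ be any irreducible unitary representation of $M$, and put $\pi := I_P(\sigma)$. Let $Z(\sigma)^\perp \subset X(\pi)$ be the image of the centralizer in $S(\pi)$ of the center of $S(\sigma)$. Put
$$ L(\sigma) := \{ \omega : w\sigma \simeq \omega\sigma \text{ for some } w \in W(M) \} \subset X(\pi). $$
Fix a constituent $\sigma^\sharp$ and put $\rho := \rho_{\sigma^\sharp}$. As for square-integrable representations, define $R_{\sigma^\sharp}$ to be the stabilizer of $\sigma^\sharp$ in $W(M)$, modulo the elements whose normalized intertwining operators on $I_{P^\sharp}(\sigma^\sharp)$ are scalar. The next result adapts the arguments of \cite[\S 4]{CL14}, without appeal to Knapp-Stein theory.

\begin{proposition}\label{prop:commuting}
  We have $I_{P^\sharp}(\sigma^\sharp) \simeq \Hom_{S(\sigma)}(\rho,\pi)$. The commuting algebra of this representation is a twisted group algebra of $Z(\sigma)^\perp/X(\sigma)$. Its cocycle class is inverse to the obstruction to extending $\rho$ to the preimage of $Z(\sigma)^\perp$ in $S(\pi)$.

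  The relation $w\sigma \simeq \omega\sigma$ defines an isomorphism
  $$ R_{\sigma^\sharp} \simeq (L(\sigma) \cap Z(\sigma)^\perp)/X(\sigma), $$
  and the basis vectors indexed by this subgroup are the normalized intertwining operators, up to scalars.
\end{proposition}
\begin{proof}
  Inducing \eqref{eqn:decomp} shows that the $\rho$-isotypic part of $\pi$ is $\rho \boxtimes I_{P^\sharp}(\sigma^\sharp)$. This is the first assertion.

  By the Stone-von Neumann theorem, $\rho$ is determined by its central character. So an $\omega$-operator $A \in S(\pi)$ preserves the $\rho$-isotypic part if $\omega \in Z(\sigma)^\perp$, and carries it to a different isotypic part otherwise. In the first case $A$ normalizes $\End(\rho)$ and commutes with $G^\sharp$. Hence it acts there as
  $$ \alpha(A) \otimes Q(\bar\omega), $$
  where we fix one operator $Q(\bar\omega)$ for each class $\bar\omega \in Z(\sigma)^\perp/X(\sigma)$, with $Q(1)=1$. Then $\alpha$ is a projective extension of $\rho$, and its cocycle is by definition the obstruction. As $\alpha \otimes Q$ is a true representation, $Q$ has the inverse cocycle.

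  The algebra $\End_{G^\sharp}(\pi)$ is graded by $X(\pi)/X(\sigma)$, and the $\rho$-isotypic projector lies in the neutral component. Multiplying by this projector on both sides, we obtain
  $$ \End(\rho) \otimes \End_{G^\sharp}(I_{P^\sharp}(\sigma^\sharp)) = \bigoplus_{\bar\omega \in Z(\sigma)^\perp/X(\sigma)} \End(\rho) \otimes Q(\bar\omega). $$
  So the $Q(\bar\omega)$ form a basis of the commuting algebra.

  If $w$ fixes $\sigma^\sharp$, then $w\sigma \simeq \omega\sigma$ for some $\omega$. Conversely, take any $w$, a representative $\tilde{w} \in G^\sharp$, and an isomorphism $\tilde{B}: \tilde{w}\sigma \to \omega\sigma$. The normalized intertwining operator formed with $\tilde{w}$ and $\tilde{B}$ is an $\omega$-operator $A$ on $\pi$. The map $\tilde{B}$ sends the $\sigma^\sharp$-isotypic part of $\sigma$ onto the $w\sigma^\sharp$-isotypic part, and $A$ does the same for the induced spaces. Thus $w$ fixes $\sigma^\sharp$ if and only if $\omega \in Z(\sigma)^\perp$. In that case choose $\sigma^\sharp(\tilde{w}): \tilde{w}\sigma^\sharp \to \sigma^\sharp$. On the isotypic parts we have
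  \begin{equation}\label{eqn:isotypic}
    \tilde{B} = \alpha_{\sigma^\sharp} \otimes \sigma^\sharp(\tilde{w}), \qquad A = \alpha_{\sigma^\sharp} \otimes R_{P^\sharp}(\tilde{w},\sigma^\sharp)
  \end{equation}
  for some $\alpha_{\sigma^\sharp} \in \GL(\rho)$, because the intertwining integrals of $G$ and $G^\sharp$ are the same. Here $R_{P^\sharp}(\tilde{w},\sigma^\sharp)$ is formed with $\sigma^\sharp(\tilde{w})$ and the normalizing factor used for $\sigma$. It is therefore proportional to $Q(\bar\omega)$, and it is scalar exactly when $\omega \in X(\sigma)$.
\end{proof}

\subsection{The $S$-groups}
Let $\psi^\sharp$ be an Arthur parameter with values in $\PGL(N,\C)$. It lifts to a parameter $\psi$, unique up to twist \cite[\S 8]{Lab85}. The preimage of its centralizer in $\SL(N,\C)$ is
$$ S_{\psi^\sharp} = \{ s \in \SL(N,\C) : s\psi s^{-1} = \omega_s\psi \text{ for some character } \omega_s \}. $$
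Put $\tS_{\psi^\sharp} := \pi_0(S_{\psi^\sharp})$ and $X(\psi) := \{\omega : \omega\psi \simeq \psi\}$. The centralizer of $\psi$ in $\GL(N,\C)$ is connected, so we have a central extension
$$ 1 \to \tilde{Z}_{\psi^\sharp} \to \tS_{\psi^\sharp} \to X(\psi) \to 1, $$
where $\tilde{Z}_{\psi^\sharp}$ is the image of $\mu_N$. Kottwitz's character of $\mu_N$ attached to $G$ is $\chi_G(z) = z^{hn}$, for an integer $h$ prime to $d$ determined by the invariant of $D$.

Suppose that $\psi$ is $D$-compatible. Write $\psi = \bigoplus_i V_i \otimes W_i$ with the $V_i$ distinct and irreducible, so that $d \mid \dim V_i$. On the centralizer $\prod_i \GL(W_i)$, the character
\begin{equation}\label{eqn:chi}
  (g_i)_i \longmapsto \prod_i \det(g_i)^{h \dim V_i/d}
\end{equation}
extends $\chi_G$. Its $d$-th power is $\det^h$, so it is locally constant on the elements of determinant $1$. Thus $\chi_G$ descends to $\tilde{Z}_{\psi^\sharp}$, where it can be computed by \eqref{eqn:chi}. Define a pairing on $X(\psi)$ by
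$$ \beta_\psi(\omega_s,\omega_{s'}) := \chi_G(ss's^{-1}s'^{-1}). $$
The same definitions apply to a relevant L-parameter $\phi$. If $\pi$ is the irreducible representation of $G$ with parameter $\phi$, then $X(\pi) = X(\phi)$ and the commutator pairing of $S(\pi)$ is $\beta_\phi$. This is \cite[Lemma 12.5]{HS12}, extended to all $\phi$ in \cite[\S 3]{ABPS16}.

\begin{proposition}\label{prop:Lambda}
  There is a homomorphism $\Lambda: \tS_{\psi^\sharp} \to S(\pi_\psi)$ which is $\chi_G$ on $\tilde{Z}_{\psi^\sharp}$ and covers the inclusion $X(\psi) \subset X(\pi_\psi)$. It is unique up to a character of $X(\psi)$.
\end{proposition}
\begin{proof}
  A central extension of a finite abelian group by $\C^\times$ is determined by its commutator pairing. So it suffices to show that $\beta_\psi = \beta_\phi$ on $X := X(\psi)$, where $\phi$ is the L-parameter of $\pi_\psi$. Note that $\phi$ need not be $\phi_\psi$.

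  Regard each summand $\nu^x\tau \boxtimes S_a$ of $\phi$ as a representation of $W_F \times \R \times \SU(2)$, in which $W_F$ acts by $\tau$ and $y \in \R$ by $\exp(xy)$. This does not change the $S$-group. Now $\psi$ and $\phi$ are both representations of $W_F$ times a connected group. They have isomorphic restrictions to $W_F$, because $\phi$ and $\phi_\psi$ have the same infinitesimal character.

  Each of the two is fixed by $X$, hence has the form $\bigoplus_O T_O \boxtimes U_O$. Here $O$ ranges over the $X$-orbits of irreducible unitary representations of $W_F$, $T_O := \bigoplus_{\tau \in O}\tau$, and $U_O$ is a representation of the connected group. The dimensions of the $U_O$ are the same in both cases. Given $\omega,\omega' \in X$, choose operators realizing these twists on each $T_O$, and let them act trivially on $U_O$. Rescale them to have determinant $1$. Their commutator acts on $\tau \boxtimes U_O$ by a scalar $z_\tau$ which depends only on the chosen operators on $T_O$. By \eqref{eqn:chi}, both $\beta_\psi(\omega,\omega')$ and $\beta_\phi(\omega,\omega')$ are equal to
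  $$ \prod_O \prod_{\tau \in O} z_\tau^{\,h \dim\tau \dim U_O/d}. $$
  The uniqueness assertion is clear.
\end{proof}

\begin{definition}
  The packet $\Pi_{\psi^\sharp}$ is the set of constituents of $\pi_\psi|_{G^\sharp}$, or the empty set if $\psi$ is not $D$-compatible. We fix $\Lambda$, view each $\rho_{\pi^\sharp}$ in \eqref{eqn:decomp} as a representation of $\tS_{\psi^\sharp}$, and put $\langle s,\pi^\sharp\rangle := \Tr\rho_{\pi^\sharp}(\Lambda(s))$.
\end{definition}

\subsection{The main theorem}
Let $s \in S_{\psi^\sharp}$ be semisimple. The corresponding endoscopic group $H_s^\sharp$ of $G^\sharp$ is the kernel of the determinant over $F$ on $H_s$, and $\Delta$ restricts to a transfer factor for $(H_s^\sharp,G^\sharp)$ \cite{HS12}. As in the tempered case, the stable character of $H_s^\sharp$ attached to $\psi^\sharp$ is the restriction of the character of $\pi^*_{\psi_s}$. For regular elements, stable conjugacy in $H_s^\sharp$ is conjugacy under $H_s$. By \eqref{eqn:transfer}, the transfer $\Theta'(\psi^\sharp,s)$ of this stable character is thus the restriction of the function $\Theta'(\psi,s)$ to $G^\sharp$. Put $s_\psi := \psi(1,1,-1)$.

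If $\psi$ is $D$-compatible, it is discrete for some Levi subgroup $M$ of $G$. We write $\psi_M$ when it is viewed as a parameter of $M$. Let $\sigma$ be the associated representation of $M$, so that $\pi := \pi_\psi = I_P(\sigma)$, and let $\Pi_{\psi_M^\sharp}$ be the set of constituents of $\sigma|_{M^\sharp}$. A character which fixes $\pi_{\tau[a,b]}$ fixes its cuspidal support, hence fixes $\tau$. Therefore $X(\sigma)$ is the group $X(\psi_M)$ of characters fixing every block of $\psi_M$. Let $\tS_{\psi_M^\sharp}$ be its preimage in $\tS_{\psi^\sharp}$. Through $\Lambda$ and \eqref{eqn:decomp}, the packet $\Pi_{\psi_M^\sharp}$ is in bijection with the irreducible representations of $\tS_{\psi_M^\sharp}$ on which $\tilde{Z}_{\psi^\sharp}$ acts by $\chi_G$.

Following \cite[\S 7]{Ar89}, let $W_{\psi^\sharp}$ and $W^0_{\psi^\sharp}$ be the images in $W(M)$ of the normalizers of $\hat{M}$ in $S_{\psi^\sharp}$ and in its identity component. Put $R_{\psi^\sharp} := W_{\psi^\sharp}/W^0_{\psi^\sharp}$, and let $R_{\psi^\sharp,\sigma^\sharp}$ be the image of the stabilizer of $\sigma^\sharp$.

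Finally, let $u \in S_{\psi^\sharp}$ normalize $\hat{M}$, with image $w$. For each $w$-stable $\sigma^\sharp$ choose $\sigma^\sharp(\tilde{w})$, and put
$$ \Delta(u,\sigma^\sharp) := \Tr\alpha_{\sigma^\sharp}, $$
where $\alpha_{\sigma^\sharp}$ is defined by \eqref{eqn:isotypic} with $\tilde{B} = \tilde{B}_\psi(u)$. These numbers are the spectral transfer factors of $M^\sharp\tilde{w}$: by \S\ref{sec:LIR}, they are the coefficients of the twisted characters of the $\sigma^\sharp$ in the endoscopic transfer to that space.

\begin{theorem}\label{prop:main}
  Let $\psi^\sharp$ be an Arthur parameter with values in $\PGL(N,\C)$, and $\psi$ a lifting. If $\psi$ is not $D$-compatible, then $\Theta'(\psi^\sharp,s) = 0$ for all semisimple $s \in S_{\psi^\sharp}$. Otherwise, the following hold with the notation above.
  \begin{enumerate}
    \item For every semisimple $s \in S_{\psi^\sharp}$ there is $c(\psi,s) \in \C^\times$ such that
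      $$ \Theta'(\psi^\sharp,s) = c(\psi,s) \sum_{\pi^\sharp \in \Pi_{\psi^\sharp}} \langle s_\psi s,\pi^\sharp\rangle\, \Theta_{\pi^\sharp}. $$
    \item For every $u \in S_{\psi^\sharp}$ normalizing $\hat{M}$ and every $f \in C_c^\infty(G^\sharp)$,
      $$ \Theta'(\psi^\sharp,u)(f) = \kappa \sum_{\substack{\sigma^\sharp \in \Pi_{\psi_M^\sharp} \\ w\sigma^\sharp \simeq \sigma^\sharp}} \Delta(u,\sigma^\sharp)\, \Tr\big( R_{P^\sharp}(\tilde{w},\sigma^\sharp)\, I_{P^\sharp}(\sigma^\sharp,f) \big). $$
      The constant $\kappa \neq 0$ is the same for all $\psi \in \Psi(M,u,\omega_u)$.
    \item Let $\sigma^\sharp \in \Pi_{\psi_M^\sharp}$ correspond to $\rho$. The multiplicity of $\pi^\sharp \in \Pi_{\psi^\sharp}$ in $I_{P^\sharp}(\sigma^\sharp)$ is
      $$ \dim\Hom_{\tS_{\psi^\sharp}}\Big( \Ind_{\tS_{\psi_M^\sharp}}^{\tS_{\psi^\sharp}}\rho,\; \rho_{\pi^\sharp} \Big). $$
      The commuting algebra of $I_{P^\sharp}(\sigma^\sharp)$ is a twisted group algebra of $Z(\sigma)^\perp/X(\sigma)$. In particular, $I_{P^\sharp}(\sigma^\sharp)$ is irreducible if and only if $Z(\sigma)^\perp = X(\sigma)$.
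    \item There are natural isomorphisms
      $$ R_{\psi^\sharp} \simeq \frac{X(\psi)}{X(\sigma)}, \qquad R_{\psi^\sharp,\sigma^\sharp} \simeq \frac{X(\psi) \cap Z(\sigma)^\perp}{X(\sigma)} \;\subset\; \frac{L(\sigma) \cap Z(\sigma)^\perp}{X(\sigma)} \simeq R_{\sigma^\sharp}. $$
    \item The cocycle class of the normalized intertwining operators on $R_{\psi^\sharp,\sigma^\sharp}$ is inverse to the obstruction to extending $\rho$ to the preimage of $R_{\psi^\sharp,\sigma^\sharp}$ in $\tS_{\psi^\sharp}$.
  \end{enumerate}
  Suppose moreover that $\phi_\psi$ is relevant, as happens if $\psi$ is tempered or if $D=F$. Then $R_{\psi^\sharp,\sigma^\sharp} = R_{\sigma^\sharp} \simeq Z(\sigma)^\perp/X(\sigma)$, the intertwining operators span the commuting algebra, and $\pi^\sharp \mapsto \rho_{\pi^\sharp}$ is a bijection from $\Pi_{\psi^\sharp}$ onto the irreducible representations of $\tS_{\psi^\sharp}$ on which $\tilde{Z}_{\psi^\sharp}$ acts by $\chi_G$.
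\end{theorem}
\begin{proof}
  The vanishing is part of Theorem \ref{prop:identity}. Suppose that $\psi$ is $D$-compatible. The product of $G^\sharp$ with the center is open in $G$. So for $A \in S(\pi)$, the restriction of the function $\Theta(\pi,A)$ to $G^\sharp$ represents the distribution $f \mapsto \Tr(A\,\pi|_{G^\sharp}(f))$.

  The operators $A_\psi(s)$ and $\Lambda(s_\psi s)$ are both $\omega_s$-operators, hence proportional. Assertion 1 follows from Theorem \ref{prop:identity} and \eqref{eqn:decomp}.

  For 2, Theorem \ref{prop:LIR} gives $\Theta'(\psi^\sharp,u)(f) = \kappa\,\Tr(R_P(u,\psi)\,\pi|_{G^\sharp}(f))$. The operator $R_P(u,\psi)$ permutes the spaces $\rho_{\sigma^\sharp} \boxtimes I_{P^\sharp}(\sigma^\sharp)$ as $w$ permutes the $\sigma^\sharp$. Only the stable ones contribute to the trace, and their contribution is given by \eqref{eqn:isotypic}.

  Assertion 3 follows from Proposition \ref{prop:commuting} and Frobenius reciprocity.

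  For 4, note that $W_{\psi^\sharp}$ consists of the $w$ with $w\psi_M \simeq \omega\psi_M$ for some $\omega$, and $W^0_{\psi^\sharp}$ of those with $w\psi_M \simeq \psi_M$. Every $\omega \in X(\psi)$ occurs, since it permutes the irreducible summands of $\psi$. This gives the first isomorphism and the inclusion $X(\psi) \subset L(\sigma)$. We saw in the proof of Proposition \ref{prop:commuting} that such a $w$ fixes $\sigma^\sharp$ exactly when $\omega \in Z(\sigma)^\perp$. This gives the second isomorphism, and the third is contained in that proposition.

  Assertion 5 is obtained by pulling back the obstruction in Proposition \ref{prop:commuting} along $\Lambda$.

  If $\phi_\psi$ is relevant, it is the L-parameter of $\pi$. As $\phi_\psi$ determines $\psi$, we get $X(\psi) = X(\pi)$. The last assertions follow from this, 3, 4 and \eqref{eqn:decomp}.
\end{proof}

\begin{remark}
  When $D=F$ one can take $c(\psi,s)=1$. Normalize the transfer factors so that $A_\psi(s)$ is Whittaker-normalized for tempered $\psi$. By Lemma \ref{prop:descent}, each standard module of $H_s$ then transfers to a standard module of $G$ with its Whittaker-normalized operator. Expand $\pi^*_{\psi_s}$ in standard modules. All terms except the leading one have Langlands exponents of smaller norm, so their transfers do not involve $\pi_\psi$. Hence $A_\psi(s)$ is induced by the Whittaker-normalized operator on the standard module of $\pi_\psi$. These operators are multiplicative in $\omega_s$, and we may take $\Lambda(s) = A_\psi(s)$.
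\end{remark}

\subsection{Examples}
The map $\psi \mapsto \pi_\psi$ is known not to be injective when $D \neq F$; see \cite[\S 2.3]{AKMS26}. We use this to show that the last assertions of Theorem \ref{prop:main} fail in general. Below, $\eta$ is a character of order two, and $\mathbf{1}_n$ and $\St_n$ are the trivial and Steinberg representations of $G_n$. In each example $X(\sigma)$ is trivial, so $\sigma^\sharp = \sigma|_{M^\sharp}$ and $Z(\sigma)^\perp = X(\pi)$.

\begin{example}
  The dual $R$-group can be smaller than the Knapp-Stein $R$-group, for every $D \neq F$. Take $n=2$ and $\psi = 1[d,1] \oplus \eta[1,d]$. Then $\sigma = \mathbf{1}_1 \boxtimes \eta\mathbf{1}_1$. We have $X(\psi) = \{1\}$, whereas $L(\sigma) = X(\pi) = \{1,\eta\}$. Thus $R_{\psi^\sharp}$ is trivial and $R_{\sigma^\sharp}$ has order two. The packet has two members, which have the same pairing with $\tS_{\psi^\sharp}$.
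\end{example}

\begin{example}
  The intertwining operators need not span the commuting algebra. Let $d=2$. By Theorem \ref{prop:LJ}, we have $\pi_{1[2,3]} = \mathbf{1}_2 \times \mathbf{1}_1$ and $\pi_{1[4,1]} = \St_2$. Aubert duality then gives $\pi_{1[3,2]} = \St_2 \times \mathbf{1}_1$ and $\pi_{1[1,4]} = \mathbf{1}_2$. Take $n=10$ and
  $$ \psi = 1[2,3] \oplus 1[4,1] \oplus \eta[3,2] \oplus \eta[1,4]. $$
  Of any two blocks of $\sigma$ of the same size, exactly one is tempered. So no non-trivial element of $W(M)$ fixes $\sigma^\sharp$. On the other hand, $\pi = \pi_0 \times \eta\pi_0$ with $\pi_0 = \mathbf{1}_2 \times \mathbf{1}_1 \times \St_2$. Hence $X(\pi) = \{1,\eta\}$, and $I_{P^\sharp}(\sigma^\sharp)$ has two constituents.
\end{example}

\begin{example}
  The representations $\rho_{\pi^\sharp}$ of $\tS_{\psi^\sharp}$ can be reducible. We modify the parameter in \cite[Example 6.3.3]{CL14}. Let $d=2$, and let $\tau$ be two-dimensional with projective image $(\Z/2\Z)^2$. The group $X$ of characters fixing $\tau$ has order four. Take $n=5$ and
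  $$ \psi = \tau[1,1] \oplus 1[1,2] \oplus \bigoplus_{\chi \in X,\ \chi \neq 1} \chi[2,1]. $$
  Then $X(\psi) = \{1\}$. The L-parameter of $\pi$ is $\tau \oplus \bigoplus_{\chi \in X} \chi \boxtimes S_2$, so $X(\pi) = X$. Compute the commutator pairing as in Proposition \ref{prop:Lambda}. Two generators of $X$ are realized by anticommuting matrices on $\tau$, and by commuting permutations on the other summand. So the pairing is non-degenerate, and $\pi|_{G^\sharp} = \pi^\sharp \oplus \pi^\sharp$ with $\pi^\sharp$ irreducible. Thus $\rho_{\pi^\sharp} = \chi_G \oplus \chi_G$: the packet consists of one representation with multiplicity two, although the centralizer of $\psi^\sharp$ in $\PGL(10,\C)$ is connected.
\end{example}

\end{document}
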